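\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{A sharp Liouville theorem for quasi-harmonic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Liouville theorem of Li and Sun to quasi-harmonic spheres whose image need not be relatively compact. In particular, no quasi-harmonic sphere exists if a covering of the target carries a strictly convex function of growth $\exp\exp(o(d^2))$. For an arbitrary strictly convex function, the product of its double exponential growth rate and the energy of the sphere exceeds $1$. Complete metrics on $\R^4$ show that the constant $1$ is optimal.
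\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold and $m\ge3$. All manifolds are connected, and they need not be complete. Write $G_r(x)=(4\pi r^2)^{-m/2}e^{-\abs{x}^2/(4r^2)}$. A \emph{quasi-harmonic sphere}, in the sense of Lin and Wang \cite{LW}, is a nonconstant smooth map $v:\R^m\to N$ with
\begin{equation}\label{eq:qhs}
 \tau(v)=\dfrac12x\cdot\dif v,\qquad E(v):=\int_{\R^m}\abs{\dif v}^2G_1\dif x<\infty .
\end{equation}

These maps are the profiles of self-similar singularities of the harmonic map heat flow, and they are usually excluded by means of convex functions. Li and Wang \cite{LiW} did this for images in a regular ball. Li and Zhu \cite{LZ} assumed that the universal covering carries a strictly convex function $\rho$ of polynomial growth; see also Li and Yang \cite{LY}. Li and Sun \cite{LS16} weakened the growth assumption to
\begin{equation}\label{eq:old}
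 0\le\rho(y)\le C\exp\left(\dfrac14d(y,y_0)^{2/m}\right).
\end{equation}
More recently they traded growth for compactness. A manifold is \emph{convex supporting} \cite{Go} if near each compact subset there is a $C^2$ function with positive definite Hessian.

\begin{known}[{Li--Sun \cite[Theorem~1.1]{LS26}}]
In a manifold with a convex supporting Riemannian covering, the image of a quasi-harmonic sphere is never relatively compact.
\end{known}

For general images, \eqref{eq:old} appears to be the best condition known. This leaves open whether the compactness in Theorem~A is needed, and if it is, how much growth can take its place. We answer both questions.

A $C^2$ function $\rho$ will be called convex if $\nabla^2\rho\ge0$, and strictly convex if $\nabla^2\rho>0$. For convex $\rho$ and $c\in\R$ put
\begin{align*}
 \gamma(\rho)&=\limsup_{R\to\infty}\dfrac1{R^2}\log\log\max\Big\{e,\sup_{B_R(y_0)}\rho\Big\}\in[0,\infty],\\
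 \Sigma_c&=\set{y:\rho(y)=c,\ \nabla^2\rho(y)\text{ is degenerate}}.
\end{align*}
The number $\gamma(\rho)$ does not depend on $y_0$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\pi:\widetilde N\to N$ be a Riemannian covering with $\widetilde N$ convex supporting, and let $\rho$ be a convex function on $\widetilde N$. Then there is no quasi-harmonic sphere $v:\R^m\to N$ such that $\gamma(\rho)E(v)\le1$ and $v(\R^m)\cap\pi(\Sigma_c)$ is relatively compact for every $c$.
\end{theorem}

The choice $\rho=0$ gives Theorem~A. In each of the following two cases the hypotheses hold for every $v$, so $N$ contains no quasi-harmonic sphere at all.
\begin{enumerate}
\item[(a)] Some covering of $N$ carries a strictly convex function with $\gamma(\rho)=0$, that is, $\sup_{B_R(y_0)}\rho\le\exp\exp(o(R^2))$. This replaces \eqref{eq:old} by a double exponential bound independent of $m$.
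\item[(b)] $N$ has a convex supporting covering, and $N$ itself carries a convex exhaustion function $\rho_0$ with $\gamma(\rho_0)=0$. Here one takes $\rho=\rho_0\circ\pi$.
\end{enumerate}
No bound on the curvature or on the injectivity radius is assumed.

\vspace{2ex}

We deduce Theorem~\ref{thm:main} from Theorem~A and the next result. Case (a) uses only the latter.

\begin{theorem}\label{thm:convex}
Let $v:\R^m\to Y$ be a quasi-harmonic sphere in a Riemannian manifold $Y$, and let $\rho$ be a convex function on $Y$ with
\begin{equation}\label{eq:threshold}
 \gamma(\rho)E(v)\le1 .
\end{equation}
Then $\rho\circ v$ is constant and $\sum_i\nabla^2\rho(\partial_iv,\partial_iv)=0$.
\end{theorem}

In both theorems the constant $1$ cannot be increased.

\begin{theorem}\label{thm:example}
For all $m\ge3$ and $\varepsilon>0$ there are a complete smooth metric $g$ on $\R^4$, a smooth strictly convex function $\rho>0$ on $(\R^4,g)$, and a quasi-harmonic sphere $v:\R^m\to(\R^4,g)$ with $\gamma(\rho)E(v)<1+\varepsilon$.
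\end{theorem}

Thus a complete contractible manifold with a global strictly convex function can contain a quasi-harmonic sphere, and the compactness in Theorem~A cannot simply be omitted. Scaling $g$ makes $\gamma(\rho)$ as small as we please, so $o(R^2)$ in (a) cannot be replaced by $\varepsilon R^2$ for any $\varepsilon>0$. We claim no curvature bound for $g$.

The proofs in \cite{LZ,LS16} control $d(v,y_0)$ by the John--Nirenberg inequality. We use instead the dissipation term in Struwe's monotonicity formula \cite{St}. It shows that at scale $r$ the typical distance is at most $\sqrt{E(v)\log(1/r)}+C$. We combine this with the iteration by which Domar \cite{Do} proved log-log theorems for subharmonic functions. In the example, the distance estimate is almost attained because the energy is spread evenly over many logarithmic scales, as in Moser's test functions \cite{Mo}.

\section{Local estimates}

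Let $v:\R^m\to Y$ be a quasi-harmonic sphere and $E=E(v)$. The map $u(x,t)=v(x/\sqrt{-t})$ solves $\partial_tu=\tau(u)$ for $t<0$. For $a\in\R^m$ and $t<T\le0$ set
\[
 \Phi_{a,T}(t)=\dfrac{T-t}2\int_{\R^m}\abs{\dif u(x,t)}^2G_{\sqrt{T-t}}(x-a)\dif x .
\]
We use Struwe's formula in the form given in \cite[Proposition~2.1]{LS26}, which holds for any target: if $\Phi_{a,T}$ is locally bounded on $(-\infty,T)$, then for $t_1<t_2<T$,
\begin{equation}\label{eq:mono}
 \Phi_{a,T}(t_1)-\Phi_{a,T}(t_2)
 =\int_{t_1}^{t_2}(T-t)\int_{\R^m}\abs{\partial_tu-\dfrac{(x-a)\cdot\dif u}{2(T-t)}}^2G_{\sqrt{T-t}}(x-a).
\end{equation}

Let $V=\set{a\in\R^m:a\cdot\dif v\equiv0}$. This is a proper subspace, since $v$ is nonconstant. Denote the unit sphere of $V^\perp$ by $S$.

\begin{prop}\label{prop:density}
There are $E'\in(0,E)$ and $\delta\in(0,1)$ such that $2\Phi_{a,T}(t)\le E'$ whenever $T-1\le t<T$ and $(a,T)$ belongs to
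\[
 \mathcal U=\set{(a,T):\dist(a,S)\le\delta,\ -\delta\le T<0}.
\]
\end{prop}

\begin{proof}
We first check that $2\Phi_{a,T}\le E$; compare \cite[Proposition~2.3]{LS26}. With $\theta=1-T/t$ and $b=a/\sqrt{-t}$,
\begin{equation}\label{eq:profile}
 2\Phi_{a,T}(t)=\theta\int\abs{\dif v(y)}^2G_{\sqrt\theta}(y-b)\dif y .
\end{equation}
If $T<0$, then $0<\theta<1$, and completing the square gives
\[
 G_{\sqrt\theta}(y-b)\le\theta^{-m/2}e^{\abs a^2/(4\abs T)}G_1(y).
\]
So $\Phi_{a,T}$ is locally bounded, and $2\Phi_{a,T}(t)\to E$ as $t\to-\infty$ by dominated convergence. By \eqref{eq:mono}, $2\Phi_{a,T}\le E$. The case $t=-1$, $T=-1/2$ shows that $\sup_a\int_{B_1(a)}\abs{\dif v}^2<\infty$. Hence \eqref{eq:profile} is continuous in $(a,T,t)$ for $t<T\le0$. In particular, \eqref{eq:mono} and the bound $2\Phi_{a,T}\le E$ also hold for $T=0$.

Suppose that $2\Phi_{a,0}(-1)=E$. Then $\Phi_{a,0}$ is constant on $(-\infty,-1]$, and there $2t\partial_tu+(x-a)\cdot\dif u=0$. Since $2t\partial_tu+x\cdot\dif u=0$, we get $a\in V$. Thus $2\Phi_{a,0}(-1)<E$ on the compact set $S$. By continuity, $2\Phi_{a,T}(T-1)\le E'$ on $\mathcal U$ for suitable $E'<E$ and $\delta$. Monotonicity finishes the proof.
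\end{proof}

\begin{prop}\label{prop:distance}
Fix $y_0\in Y$. There is a constant $C$ such that for all $(a,T)\in\mathcal U$ and $0<r\le1$, the inequality
\begin{equation}\label{eq:distance}
 d\left(u(x,T-r^2),y_0\right)\le C+\sqrt{E'\log(1/r)}
\end{equation}
holds on a subset of $B_{r/2}(a)$ of at least half its measure.
\end{prop}

\begin{proof}
Put $U_r(y)=u(a+ry,T-r^2)$ and $D_r=d(U_r,y_0)$. The function $D_r$ is locally Lipschitz, and
\[
 \int\abs{\nabla D_r}^2G_1\le2\Phi_{a,T}(T-r^2)\le E'.
\]
By the Gaussian Poincar\'e inequality, $\overline D_r=\int D_rG_1$ is finite and $\int\lvert D_r-\overline D_r\rvert^2G_1\le2E'$. Chebyshev's inequality gives
\begin{equation}\label{eq:half}
 \lvert D_r-\overline D_r\rvert\le C\quad\text{on at least half of }B_{1/2}.
\end{equation}
As $\mathcal U$ is bounded, $D_1$ is bounded on $B_{1/2}$ uniformly in $(a,T)$. Hence $\overline D_1\le C$.

Next, $\partial_sU_s=y\cdot\dif u-2s\,\partial_tu$. The substitution $t=T-s^2$ in \eqref{eq:mono} yields
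\[
 \int_r^1s\int\abs{\partial_sU_s}^2G_1\dif y\dif s=2\Phi_{a,T}(T-1)-2\Phi_{a,T}(T-r^2)\le E'.
\]
By the Cauchy--Schwarz inequality,
\[
 \overline D_r-\overline D_1\le\int_r^1\int\abs{\partial_sU_s}G_1\dif y\dif s\le\sqrt{E'\log(1/r)} .
\]
Together with \eqref{eq:half}, this proves \eqref{eq:distance}.
\end{proof}

We also need a standard consequence of the maximum principle. Write $P_r(a,T)=\overline B_r(a)\times[T-r^2,T]$.

\begin{prop}\label{prop:growth}
There is $c_m\in(0,1)$ with the following property. If $\partial_tF\le\Delta F$ on $P_r(a,T)$ and $F(\cdot,T-r^2)\le\mu$ on at least half of $B_{r/2}(a)$, then
\[
 F(a,T)\le(1-c_m)\max_{P_r(a,T)}F+c_m\mu .
\]
\end{prop}

\begin{proof}
After scaling and translation, $r=1$ and $(a,T)=(0,0)$. Let $M$ be the maximum. We may assume $\mu<M$. Let $p_t$ be the Dirichlet heat kernel of $B_1$. Since $M-F$ is a nonnegative supersolution,
\[
 M-F(0,0)\ge\int_{B_1}p_1(0,x)\left(M-F(x,-1)\right)\dif x\ge c_m(M-\mu),
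\]
where $c_m=\frac12\abs{B_{1/2}}\inf_{B_{1/2}}p_1(0,\cdot)$.
\end{proof}

\section{Convex functions along a quasi-harmonic sphere}

We keep the notation of Section~2 and put $\mathcal L=\Delta-\frac12x\cdot\nabla$.

\begin{lem}\label{lem:bounded}
If $\rho$ is convex and satisfies \eqref{eq:threshold}, then $\rho\circ v$ is bounded above.
\end{lem}

\begin{proof}
\noindent\textbf{Step 1. An inequality on small cylinders.}

The function $F=\rho\circ u$ satisfies $\partial_tF\le\Delta F$. Since $E'<E$, we can choose $\beta$ and $p$ with
\[
 \gamma(\rho)E'<\beta<1,\qquad 1<p<1/\beta .
\]
By the definition of $\gamma(\rho)$, for small $r$ we have $\rho\le\exp(r^{-\beta})$ on the closed ball about $y_0$ whose radius is the right side of \eqref{eq:distance}. Put $r_k=k^{-p}$ and $\Lambda=(1-c_m)^{-1/2}>1$. Propositions~\ref{prop:distance} and~\ref{prop:growth} give $k_0$ such that
\begin{equation}\label{eq:step}
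 F(z)\le\Lambda^{-2}\max_{P_{r_k}(z)}F+\exp(k^{p\beta})\qquad(z\in\mathcal U,\ k\ge k_0).
\end{equation}
Because $p\beta<1<p$, we may enlarge $k_0$ so that
\begin{equation}\label{eq:k0}
 \exp(k^{p\beta})\le\Lambda^k-\Lambda^{k-1}\quad(k\ge k_0),\qquad\sum_{k\ge k_0}r_k\le\dfrac\delta2 .
\end{equation}

\vspace{1ex}
\noindent\textbf{Step 2. Domar's iteration.}

Suppose that $F(z_{k_0})\ge\Lambda^{k_0}$ at some $z_{k_0}=(a,T)\in S\times[-\delta/2,0)$. If $z_k\in\mathcal U$ and $F(z_k)\ge\Lambda^k$, then \eqref{eq:step} and \eqref{eq:k0} give a point $z_{k+1}\in P_{r_k}(z_k)$ with $F(z_{k+1})\ge\Lambda^{k+1}$. By \eqref{eq:k0} these points never leave $\mathcal U$, so the process continues indefinitely. Their time coordinates do not increase. Hence they lie in the compact set $\mathcal U\cap\set{t\le T}$, on which $F$ is bounded. This is a contradiction.

Therefore $F<\Lambda^{k_0}$ on $S\times[-\delta/2,0)$. In other words, $\rho\circ v<\Lambda^{k_0}$ on $V^\perp$ outside a ball. Since $v$ is invariant under translations by $V$, the lemma follows.
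\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $f=\rho\circ v$. By Lemma~\ref{lem:bounded}, $e^f$ is bounded. By \eqref{eq:qhs},
\[
 \mathcal Le^f=e^f\Big(\abs{\nabla f}^2+\sum_i\nabla^2\rho(\partial_iv,\partial_iv)\Big)\ge0 .
\]
Take $0\le\varphi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and put $\varphi_R(x)=\varphi(x/R)$. Then $\abs{\mathcal L\varphi_R}\le C$ for $R\ge1$. As $\mathcal L$ is symmetric with respect to $G_1\dif x$,
\[
 \int_{B_R}(\mathcal Le^f)G_1\le\int e^f(\mathcal L\varphi_R)G_1\le C\int_{\R^m\setminus B_R}G_1\to0 .
\]
Hence $\mathcal Le^f=0$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a map $v$ exists, and lift it to $\widetilde v:\R^m\to\widetilde N$. The lift is a quasi-harmonic sphere of the same energy. By Theorem~\ref{thm:convex}, $\rho\circ\widetilde v$ is a constant $c$, and $\widetilde v$ maps the nonempty set $O=\set{\dif v\ne0}$ into $\Sigma_c$. The map $v$ is constant on the segment from any point to a nearest point of $\overline O$. Thus
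\[
 v(\R^m)=v(\overline O)\subset\overline{v(\R^m)\cap\pi(\Sigma_c)} .
\]
The last set is compact, contrary to Theorem~A.
\end{proof}

\section{A quasi-harmonic sphere with unbounded image}

We now work on $\R^3$, with cylindrical coordinates $(r,\vartheta,z)$. Call a smooth symmetric $2$-tensor $h$ \emph{balanced} if, in Cartesian components,
\begin{equation}\label{eq:balanced}
 \sum_i\partial_ih_{ij}-\dfrac12\partial_j\tr h=\dfrac12\sum_ix_ih_{ij}.
\end{equation}
This is the conservation law for the stress--energy tensor \cite{BE}, and it is linear in $h$. If $h>0$, it says that the Christoffel symbols of $h$ satisfy $\sum_i\Gamma_{ii}^k=x_k/2$. Then the identity map from Euclidean space to $(\R^3,h)$ solves the equation in \eqref{eq:qhs}, and
\begin{equation}\label{eq:trace}
 \sum_i\nabla_h^2f(\partial_i,\partial_i)=\mathcal Lf\qquad\text{for every }f.
\end{equation}

We first construct balanced tensors supported in thin tubes. Superposing them gives a complete $3$-manifold with a strict subsolution of $\mathcal L$. Finally we add one dimension and extend the subsolution to a strictly convex function.

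Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$, and put $c_0=\int_0^1\eta$. The symbol $C_0$ denotes various constants depending only on $\eta$.

\begin{lem}\label{lem:tube}
Let $\delta>0$ be sufficiently small, depending only on $\eta$. Let $\lambda(z)>0$ be smooth and even, and put
\[
 \ell=\lambda'/\lambda,\qquad q=1-z\ell,\qquad J=q/2-q'/z,\qquad y=r^2/\lambda^2 .
\]
Assume that
\begin{gather}
 0\le q\le4J,\qquad\abs{1-q}\le z^2/100,\label{eq:shape}\\
 \abs{\lambda'}\le\delta,\qquad\int_0^\infty z\lambda^2J\dif z\le\delta,\qquad\lambda^2(1+J)\le\delta\ \text{ on }\supp q.\label{eq:thin}
\end{gather}
Then there is a balanced tensor $h[\lambda]$, supported in $\set{r\le\lambda(z)}$, with
\begin{gather}
 h[\lambda]\ge\eta(y)\Big\{(1-C_0\delta)\big(\dif(r/\lambda)\big)^2+\dfrac J{10}\dif z^2\Big\},\label{eq:tube-lower}\\
 \int\tr h[\lambda]\,G_1\le(1+C_0\delta)\dfrac{c_0}2 .\label{eq:tube-energy}
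\end{gather}
It varies smoothly with $\lambda$, and on $\set{\abs z\le k}$ it depends only on $\lambda|_{[-k,k]}$. If $\lambda=\sigma\abs z$ for $\abs z\ge k$, then in that region, with $\xi=r/\abs z$ and a constant $A$,
\begin{equation}\label{eq:cone}
 h[\lambda]=A\sigma^{-2}\eta(\xi^2/\sigma^2)\left(\dif\xi^2+(1+\xi^2)\xi^2\dif\vartheta^2\right).
\end{equation}
\end{lem}

\begin{proof}
\noindent\textbf{Step 1. Solution of the equations.}

Consider $h=a_1\dif r^2+a_2r^2\dif\vartheta^2+a_3\dif z^2+2a_4\dif r\dif z$, with coefficients depending on $(r,z)$. Then \eqref{eq:balanced} reads
\begin{align}
 \dfrac1r\partial_r(ra_4)-\dfrac12\partial_z(a_1+a_2-a_3)&=\dfrac12(ra_4+za_3),\label{eq:z}\\
 \dfrac12\partial_r(a_1-a_2-a_3)+\dfrac{a_1-a_2}r+\partial_za_4&=\dfrac12(ra_1+za_4).\label{eq:r}
\end{align}
Let $\kappa=q\ell/z=q(1-q)/z^2$. This function is smooth and even, $\ell'+\ell^2+q/2=J-\kappa$, and $\abs\kappa\le J/25$ by \eqref{eq:shape}. For an even function $b(z)$ and a function $Q(y,z)$ to be determined, set
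\begin{gather*}
 A=\exp\Big(-\dfrac12\int_0^zs\lambda^2b\dif s\Big),\qquad\psi=A\lambda^{-2}\eta(y),\qquad Z=A\eta(y)(b+\kappa y),\\
 a_1=\psi+Z-Q,\quad a_2=(1+\ell^2r^2)\psi+Q,\quad a_3=\ell^2r^2\psi+Z,\quad a_4=-\ell r\psi .
\end{gather*}
We have $a_1+a_2-a_3=2\psi$ and $\partial_z\psi=(A'/A)\psi-(\ell/r)\partial_r(r^2\psi)$. Hence \eqref{eq:z} reduces to $zZ=(q\ell r^2-2A'/A)\psi$, which holds by definition. Equation \eqref{eq:r} reduces to
\[
 r\partial_rQ+\Big(2-\dfrac{r^2}2\Big)Q=\Big(1-\dfrac{r^2}2\Big)Z-r^2\psi\Big(J-\kappa+\ell\dfrac{A'}A\Big).
\]
In the variable $y$ this is
\begin{equation}\label{eq:Q}
 2\partial_y\big(ye^{-\lambda^2y/4}Q\big)=Ae^{-\lambda^2y/4}\eta(y)I,
\end{equation}
where
\[
 I=b\Big(1-\dfrac{q\lambda^2y}2\Big)-y\Big(J-2\kappa+\dfrac{\kappa\lambda^2y}2\Big).
\]
Define $b$ by the linear equation $\int_0^1e^{-\lambda^2y/4}\eta I\dif y=0$. The coefficient of $b$ is positive, because $q\lambda^2\le4\delta$. Define $Q$ by integrating \eqref{eq:Q} from $y=0$. Then $Q$ is smooth in $(y,z)$ and vanishes for $y\ge1$. Also $Z-2Q$ vanishes at $y=0$, so $(a_1-a_2)/r^2$ is smooth in $(r^2,z)$. Thus $h[\lambda]:=h$ is smooth across the axis.

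Off $\supp q$ we have $J=\kappa=b=0$, and so $Z=Q=0$. This gives \eqref{eq:cone}. The stated dependence on $\lambda$ is clear from the formulas.

\vspace{1ex}
\noindent\textbf{Step 2. Positivity and energy.}

The number $\bar y=c_0^{-1}\int_0^1y\eta\dif y$ lies in $[1/4,1/2]$. By \eqref{eq:thin}, $\abs{b-\bar y(J-2\kappa)}\le C_0\delta J$. For small $\delta$ we obtain
\[
 \dfrac J5\le b\le J,\qquad e^{-\delta}\le A\le1,\qquad\dfrac4{25}AJ\eta\le Z\le2AJ\eta ,
\]
and $\abs I\le3J$ for $y\le1$. It follows that $\abs Q\le C_0AJ\eta$. To see this, integrate \eqref{eq:Q} over $[0,y]$ if $y\le1/2$. Otherwise integrate over $[y,1]$ and use that $\eta$ is nonincreasing.

Since $AJ\eta=\lambda^2J\psi\le\delta\psi$, we have $a_2\ge0$. With $\omega=\dif r-\ell r\dif z=\lambda\dif(r/\lambda)$,
\[
 h[\lambda]=\psi\omega^2+(Z-Q)\dif r^2+Z\dif z^2+a_2r^2\dif\vartheta^2 .
\]
On the support $\abs{\ell r}\le\abs{\lambda'}\le\delta$, so $\abs Q\dif r^2\le C_0\delta\psi\omega^2+C_0\delta^2AJ\eta\dif z^2$. This proves \eqref{eq:tube-lower}. Finally, $\tr h[\lambda]=2\psi+2a_3\le2(1+C_0\delta)\psi$, and the integral of $\psi$ over each horizontal plane is $\pi c_0A$. Since $G_1\le(4\pi)^{-3/2}e^{-z^2/4}$, we get \eqref{eq:tube-energy}.
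\end{proof}

From now on we identify the domain $\R^3$ with the open unit ball $B$ by means of $X=x/\sqrt{1+\abs x^2}$. The symbols $r,z,\tr,\mathcal L$ still refer to the variable $x$. Put
\[
 M=\R^3\setminus\set{(0,0,X_3):\abs{X_3}\ge1}\supset B,\qquad w=1-\abs X^2 .
\]
On $B$ we have $w=(1+\abs x^2)^{-1}$.

\begin{lem}\label{lem:base}
For every $\varepsilon>0$ there are a complete metric $h$ on $M$, a smooth function $f\ge1$ on $M$, and constants $\gamma_0,c,C>0$ such that
\begin{enumerate}
\item[(i)] $h$ is balanced on $B$, and $\gamma_0\int\tr h\,G_1\dif x<1+\varepsilon$;
\item[(ii)] $\mathcal Lf\ge cw$ on $B$;
\item[(iii)] $f+\abs{\dif f}_h\le C\exp\exp(\gamma_0d^2)$ on $M$, where $d=d_h(0,\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $P>4$ and a small $\delta>0$. Constants $c,C$ may depend on all parameters.

\vspace{1ex}
\noindent\textbf{Step 1. The metric.}

With $s=\abs X$, let
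\[
 h_0=\dif s^2+\dfrac{4w^2+3w+1}8\,s^2g_{\mathbb S^2}.
\]
This is a smooth metric on the whole $X$-space, and $h_0\ge\abs{\dif X}^2/20$. In terms of $R=\abs x$ it is $w^3\dif R^2+\phi\,g_{\mathbb S^2}$, where $\phi=(1+2w+w^2-4w^3)/8$. For such a tensor, \eqref{eq:balanced} becomes
\[
 R^{-2}\partial_R\phi=\dfrac12\partial_R(w^3)+\Big(\dfrac2R-\dfrac R2\Big)w^3 .
\]
This is equivalent to $\partial_w\phi=(1+w-6w^2)/4$, which is true. So $h_0$ is balanced, and $\tr h_0$ is bounded.

Let $\chi$ be smooth, even and nondecreasing on $[0,\infty)$, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
 L(z)=\int_0^{\abs z}\chi(s/z_0)\dfrac{\dif s}s,\qquad\lambda_p=\varepsilon_0e^{-pL}\quad(2\le p\le P).
\]
Then $L-\log\abs z$ is constant for $\abs z\ge2z_0$, and $\lambda_p$ has $q=1+p\chi(z/z_0)$. Next let $k_j=4^jk_0$ for $j\ge1$, where $k_0\ge2z_0$. Let $\mu_j$ be the even function determined by $\mu_j(0)=\varepsilon_0$ and
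\[
 q=\big(1+4\chi(z/z_0)\big)\big(1-\chi(z/k_j)\big).
\]
Thus $\mu_j=\lambda_4$ for $\abs z\le k_j$, and $\mu_j=\sigma_j\abs z$ for $\abs z\ge2k_j$ with a constant $\sigma_j$. Since $z(\log(\mu_j/\abs z))'=-q\in[-5,0]$,
\begin{equation}\label{eq:aperture}
 \dfrac{c_1}{32}k_j^{-5}\le\dfrac{\mu_j(z)}{\abs z}\le c_1k_j^{-5}\quad(\abs z\ge k_j),\qquad\mu_j\le32\lambda_4\quad(\abs z\le2k_j),
\end{equation}
where $c_1$ is the constant value of $z^4\lambda_4(z)$ for $\abs z\ge2z_0$.

Choose $z_0$ large. Then all $\lambda_p$ and $\mu_j$ satisfy \eqref{eq:shape}, with $J$ uniformly bounded. Now choose $\varepsilon_0$ small. By \eqref{eq:aperture} and $\int_0^\infty ze^{-4L}\dif z<\infty$, they all satisfy \eqref{eq:thin}. Neither choice depends on $k_0$, which is fixed in Step~3. On $B$ define
\[
 h=\delta h_0+\delta\sum_{j\ge1}j^{-2}h[\mu_j]+\dfrac1P\int_2^Ph[\lambda_p]\dif p .
\]
On each compact subset of $B$, all but finitely many $h[\mu_j]$ equal $h[\lambda_4]$. So $h$ is smooth and balanced, and by \eqref{eq:tube-energy},
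\begin{equation}\label{eq:total}
 \int\tr h\,G_1\le(1+C_0\delta)\dfrac{c_0}2 .
\end{equation}

Where $r>32\varepsilon_0$, every $h[\lambda_p]$ vanishes and every $h[\mu_j]$ is given by \eqref{eq:cone}. That formula involves only the direction $X/\abs X$, and we use it to extend $h[\mu_j]$ to $M$. Extend $h[\lambda_p]$ by zero. Since $\sigma_j\to0$, the sum is locally finite near $M\setminus B$. Thus $h$ is a smooth metric on $M$, and $h\ge\delta h_0$.

\vspace{1ex}
\noindent\textbf{Step 2. The distance to the innermost tube.}

Let $\abs z\ge z_1$, with $z_1\ge2z_0$ large. There $\dif(r/\lambda_p)=\lambda_p^{-1}(\dif r+pr\dif z/z)$, and $\lambda_p$ has $J\ge3/2$. By \eqref{eq:tube-lower} and Young's inequality,
\[
 h[\lambda_p]\ge\eta(y)\Big\{(1-C_0\delta)\,y\,\dfrac{\dif r^2}{r^2}+\dfrac{\dif z^2}{10}\Big\},\qquad y=r^2/\lambda_p^2 .
\]
We integrate in $p$ at a fixed point, using $y\dif p=\dif y/(2L)$. If $r\le\lambda_3$, then $y\le e^{-L}$ for $p\le5/2$. If also $r\ge\lambda_P$, then $y$ sweeps out an interval containing $[e^{-2L},1]$. Hence, for $z_1$ large,
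\begin{equation}\label{eq:neck}
\begin{aligned}
 h&\ge c\dif z^2&&(r\le\lambda_3),\\
 h&\ge\dfrac{(1-C_0\delta)c_0}{2PL}\dfrac{\dif r^2}{r^2}+c\dif z^2&&(\lambda_P\le r\le\lambda_3),
\end{aligned}
\end{equation}
with $c=1/(20P)$. Consider
\[
 U=L^{-1/2}\min\set{\log^+(\lambda_3/r),\,(P-3)L}.
\]
It vanishes for $r\ge\lambda_3$ and equals $(P-3)\sqrt L$ for $r\le\lambda_P$. In between, $r\partial_rU=-L^{-1/2}$. Moreover $\partial_zU=O(1/\abs z)$. After enlarging $z_1$, \eqref{eq:neck} gives $\abs{\dif U}_h^2\le(1+C_0\delta)2P/c_0$ almost everywhere. The positive part of $U-(P-3)\sqrt{L(z_1)}$ extends by zero to a locally Lipschitz function on $M$ with the same gradient bound. Therefore
\begin{equation}\label{eq:depth}
 d\ge(P-3)\left(\dfrac{c_0\log\abs z}{2P(1+C_0\delta)}\right)^{1/2}-C\qquad(r\le\lambda_P,\ \abs z\ge z_1).
\end{equation}
The number $z_1$ does not depend on $k_0$.

\vspace{1ex}
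\noindent\textbf{Step 3. Completeness.}

Fix $k_0\ge z_1$ such that $32\lambda_4\le\lambda_3$ for $\abs z\ge k_0$, and let
\[
 W=\sum_{j\ge1}\dfrac1j\big(1-\chi(4r/\mu_j)\big)\chi(z/k_j).
\]
On $M\setminus B$ the $j$th term is understood as $j^{-1}(1-\chi(4\xi/\sigma_j))$. The sum is locally finite, so $W$ is smooth on $M$. The $j$th term equals $1/j$ near the two deleted rays. Hence $W\to\infty$ at every point of these rays.

We claim that $\abs{\dif W}_h$ is bounded. The derivative of the first factor contributes only where $\mu_j/4\le r\le\mu_j/2$ and $\abs z\ge k_j$, and on the conical continuation of this set. These sets are pairwise disjoint by \eqref{eq:aperture}. On the $j$th one, $h\ge cj^{-2}(\dif(r/\mu_j))^2$ by \eqref{eq:tube-lower}. The derivative of the second factor contributes only on the disjoint sets $\set{k_j\le\abs z\le2k_j,\ r\le\mu_j}$. There $r\le\lambda_3$, so $h\ge c\dif z^2$. This proves the claim.

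A curve of finite $h$-length converges in the $X$-space, because $h\ge c\abs{\dif X}^2$. As $W$ is bounded along the curve, its limit lies in $M$. Thus $h$ is complete.

\vspace{1ex}
\noindent\textbf{Step 4. The subsolution.}

Write $\langle z\rangle=\sqrt{1+z^2}$. Choose a smooth $\nu(z)>0$ with $\nu=2$ for $\abs z\le2$ and $\nu=\lambda_P$ for $\abs z\ge z_1$. Then $\nu$ is comparable to $\langle z\rangle^{-P}$. Where $y:=r^2/\nu^2<1$, set
\[
 \Xi=\dfrac1{1-y},\qquad\Psi=K\langle z\rangle^{P+2},\qquad f_1=e^{\Psi-\Xi}.
\]
Extended by zero, $f_1$ is smooth on $M$. With constants independent of $K$,
\[
 \Xi_r^2=4y\,\Xi^4\nu^{-2},\qquad\abs{\Xi_z}\le C\abs{\Xi_r},\qquad\abs{\mathcal L\Xi}\le C\,\Xi^3\nu^{-2}.
\]
The middle inequality gives $\abs{\nabla(\Psi-\Xi)}^2\ge\frac12\Xi_r^2+\theta(\Psi')^2$, with $\theta>0$ independent of $K$. Hence
\[
 \dfrac{\mathcal Lf_1}{f_1}\ge\nu^{-2}\left(2y\,\Xi^4-C\,\Xi^3\right)+\theta(\Psi')^2+\Psi''-\dfrac z2\Psi' .
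\]
The bracket is bounded below on $0\le y<1$. For $K\ge1/\theta$, the last three terms add up to at least $\frac\theta2(\Psi')^2+\Psi''\ge cK\langle z\rangle^{2P}$. So we can fix $K$ such that $\mathcal Lf_1>0$ on $\set{y<1}$. This set contains $\{\abs x^2\le2\}$.

A direct computation gives $\mathcal Lw=w(1+w-8w^2)$. Thus $\mathcal Le^w\ge e^w\mathcal Lw\ge\frac49w$ for $\abs x^2\ge2$. For a large constant $C_1$, the function $f=1+e^w+C_1f_1$ therefore satisfies (ii).

Off $\supp f_1$, the quantity $f+\abs{\dif f}_h$ is bounded. On $\supp f_1$ it is at most $\exp(C\langle z\rangle^{P+2})$, since $h\ge cw^3\abs{\dif x}^2$. By \eqref{eq:depth}, (iii) holds with
\[
 \gamma_0=(1+C_0\delta)\dfrac{2P(P+3)}{c_0(P-3)^2}.
\]
In view of \eqref{eq:total}, (i) holds if $P$ is large and $\delta$ is small.
\end{proof}

The second step of the next proof is an explicit instance of the local flexibility of open differential relations; see \cite{BH}. A dot denotes contraction of tensors.

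\begin{lem}\label{lem:target}
Let $(M,h)$ be complete, and let $f\ge1$ be a smooth function satisfying \textup{(iii)} of Lemma~\ref{lem:base}. Let $\Pi$ be a smooth, nowhere zero, positive semidefinite section of $\operatorname{Sym}^2TM$. Suppose that $\Pi\cdot\nabla_h^2f>0$ on a closed set $\Omega$. Then for every $\gamma_2>\gamma_0$ there are a complete metric $g$ on $M\times\R$, a smooth strictly convex function $\rho>0$ with $\gamma(\rho)\le\gamma_2$, and an isometric embedding $\iota:(M,h)\to(M\times\R,g)$ whose second fundamental form satisfies $\Pi\cdot\mathrm{II}=0$ on $\Omega$.
\end{lem}

\begin{proof}
Choose $\gamma_1>\gamma_0$ and $\delta\in(0,1)$ with $\gamma_1\le(1-\delta)^2\gamma_2$.

\vspace{1ex}
\noindent\textbf{Step 1. A strictly convex extension of $f$.}

Fix a smooth function $\varphi$ on $\R$ with $\varphi,\varphi',\varphi''>0$, equal to $e^{-t^4}$ for $t\le-2$ and to $t^2$ for $t\ge1$. Put $\kappa=\varphi'/\varphi''$ and $\Theta(t)=\int_{-\infty}^t\kappa$. The integral converges, and $\Theta(t)\le Ct^2$ for $t\ge1$.

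Smoothing the distance function \cite{GW} gives $D\in C^\infty(M)$ with $\abs{D-d}\le1$ and $\abs{\dif D}\le2$. Set
\[
 F=\sqrt f,\qquad\alpha=\alpha_0\exp\big(-e^{\gamma_1D^2}\big),\qquad\beta=\alpha^2+2\abs{\dif\alpha}^2 .
\]
By (iii) and $\gamma_1>\gamma_0$, we can fix $\alpha_0>0$ so small that $\alpha^2\abs{\dif F}^2+\beta\,\Theta(F)\le\delta$. On $M\times\R$ define
\[
 g'=\alpha^2\dif t^2+g_t,\qquad g_t=h-\alpha^2\dif F^2+\beta\big(\Theta(t)-\Theta(F)\big)h,\qquad\rho=\varphi(t).
\]
Then $g_t\ge(1-\delta)h$. The graph $\iota(X)=(X,F(X))$ is isometric, and $\rho\circ\iota=f$. The Hessian of the coordinate $t$ is $-2\alpha^{-1}\dif t\dif\alpha+\frac12\alpha^{-2}\partial_tg_t$. Therefore $H=\nabla_{g'}^2\rho$ satisfies
\[
 \dfrac H{\varphi'}=\dfrac1\kappa\Big(\dif t-\kappa\dfrac{\dif\alpha}\alpha\Big)^2+\dfrac\kappa{2\alpha^2}\left(\beta h-2\dif\alpha\otimes\dif\alpha\right)>0 .
\]
Along a curve of $g'$-length at most $R$ starting at $\iota(0)$,
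\begin{equation}\label{eq:balls}
 d\le R':=R/\sqrt{1-\delta},\qquad\abs t\le C+CR\exp\big(e^{\gamma_1(R'+1)^2}\big).
\end{equation}
So every metric $g\ge(1-\delta)g'$ is complete, and $\gamma(\rho)\le\gamma_2$ with respect to it.

\vspace{1ex}
\noindent\textbf{Step 2. Correction of the second fundamental form.}

Use the coordinates $(X,s)$, where $s=t-F(X)$. The $g'$-gradient of $\rho$ is $n\partial_s$, with $n=\varphi'/\alpha^2>0$. Write $H=H_1+2\theta\dif s+H_2\dif s^2$, where the tensor $H_1$ and the $1$-form $\theta$ annihilate $\partial_s$. Choose a smooth function $\omega>0$ on $M$ with
\begin{equation}\label{eq:omega}
 \omega\,\Pi\cdot H_1|_{s=0}=\Pi\cdot\nabla_h^2f\qquad\text{on }\Omega .
\end{equation}
The form $\widehat H=\omega H_1+2\theta\dif s+\omega^{-1}H_2\dif s^2$ is positive definite. Indeed, it is the pullback of $H$ under scaling of $TM$ by $\omega^{1/2}$ and of $\partial_s$ by $\omega^{-1/2}$. Put
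\[
 g=g'+\dfrac{2\zeta}n\left[(\omega-1)H_1+(1-\omega^{-1})H_2\dif s^2\right],
\]
where $\zeta(X,s)$ is small and $\abs{\partial_s\zeta}\le1$. The formula for the Christoffel symbols gives, uniformly on each compact set,
\begin{equation}\label{eq:perturb}
 \nabla_g^2\rho=H+(\partial_s\zeta)(\widehat H-H)+O\left(\abs\zeta+\abs{\dif_X\zeta}\right).
\end{equation}

Let $\set{\chi_i}$ be a locally finite partition of unity on $M$ with compact supports. Given $\varepsilon_i\in(0,1)$, choose $\zeta_i\in C_0^\infty(-1,1)$ with
\[
 \zeta_i(0)=0,\qquad\zeta_i'(0)=1,\qquad\abs{\zeta_i}\le\varepsilon_i,\qquad-\varepsilon_i\le\zeta_i'\le1,
\]
and take $\zeta=\sum_i\chi_i(X)\zeta_i(s)$. The segment from $H$ to $\widehat H$ consists of positive definite forms. By \eqref{eq:perturb}, we have $\nabla_g^2\rho>0$ and $g\ge(1-\delta)g'$ on $\supp\chi_i\times[-1,1]$ once the finitely many $\varepsilon_j$ occurring there are small. Each $\varepsilon_j$ is subject to only finitely many such conditions. So both inequalities can be achieved everywhere.

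On $\set{s=0}$ we have $g=g'$ and $\nabla_g^2\rho=\widehat H$. Hence $\iota$ is still isometric, and
\[
 \nabla_h^2f=\omega H_1|_{s=0}+\dif\rho(\mathrm{II}).
\]
By \eqref{eq:omega}, $\dif\rho(\Pi\cdot\mathrm{II})=0$ on $\Omega$. The gradient of $\rho$ is not tangent to the hypersurface $\set{s=0}$, so $\dif\rho$ is injective on its normal line. Thus $\Pi\cdot\mathrm{II}=0$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $h$, $f$ and $\gamma_0$ from Lemma~\ref{lem:base}, and choose $\gamma_2>\gamma_0$ with $\gamma_2\int\tr h\,G_1<1+\varepsilon$. Put
\[
 \Omega=\overline B\cap M,\qquad\Pi=\sum_{i=1}^3(e_i-X_iX)\otimes(e_i-X_iX).
\]
The tensor $\Pi$ is smooth and positive semidefinite on $M$, of rank at least two. Since $\partial X/\partial x_i=\sqrt w\,(e_i-X_iX)$, formula \eqref{eq:trace} and (ii) give $\Pi\cdot\nabla_h^2f=w^{-1}\mathcal Lf\ge c$ on $B$. By continuity the lower bound holds on $\Omega$.

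Let $g,\rho,\iota$ be given by Lemma~\ref{lem:target}, and define $v(x)=\iota(X(x))$. As $h$ is balanced,
\[
 \tau(v)=\dif\iota\big(\tau(X)\big)+w\,\Pi\cdot\mathrm{II}=\dfrac12x\cdot\dif v,\qquad E(v)=\int\tr h\,G_1 .
\]
So $v$ is a quasi-harmonic sphere with $\gamma(\rho)E(v)<1+\varepsilon$. The open set $M$ is star-shaped, so $M\times\R$ is diffeomorphic to $\R^4$. For $m>3$, compose $v$ with the orthogonal projection $\R^m\to\R^3$. This preserves both the equation and the value of $E$.
\end{proof}

\end{document}
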